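\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}\newcommand{\1}{\mathds 1}
\newcommand{\GG}{\mathcal G}\newcommand{\KK}{\mathcal K}\newcommand{\JJ}{\mathcal J}\newcommand{\EE}{\mathcal E}
\newcommand{\lr}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}\renewcommand{\Re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Weak-field breakdown of edge conduction]{Weak-field breakdown of edge conduction in $\Z_2$-topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

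\begin{document}

\begin{abstract}
Time reversal protects the edge channel of a $\Z_2$-insulator. We determine how fast this protection is lost under a symmetry-breaking perturbation of strength $b$. For curved interfaces we prove a sum rule, with optimal constant, which shows that the loss is on average at most linear in $b$. For a half-plane with weak Gaussian disorder we prove that the linear rate is attained: in a uniform Zeeman field the localization length of the edge is $|b|^{-1+o(1)}$, rather than the perturbative $b^{-2}$, and the mean conductance has a cusp at $b=0$. If the disorder is small and bounded, so that the bulk gap stays open, there is no cusp.
\end{abstract}
\maketitle

\section{Introduction}

A two-dimensional $\Z_2$-insulator conducts along its boundary, and perturbations that respect time reversal cannot reflect the current \cite{KM05}. Much of this picture is now rigorous. The bulk-edge correspondence holds in a mobility gap \cite{BSS23} and along curved interfaces \cite{DSZ26}, and a non-trivial index forces absolutely continuous edge spectrum \cite{BC22}. For related progress on Hall insulators, see \cite{DZ24,BY26,D26}.

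These results concern systems in which the protection is exact. Real samples break time reversal, and the relevant question is then over what length the edge still conducts. Already in the first experiments, the conductance dropped with a sharp cusp in a weak magnetic field \cite{K07}. Maciejko--Qi--Zhang \cite{MQZ10} simulated a lattice model with Gaussian disorder. They saw a quadratic drop at weak disorder and an apparently linear one at strong disorder, and noted that the latter looks non-perturbative. Delplace--Li--B\"uttiker \cite{DLB12} derived from a scattering model a localization length proportional to the inverse square of the field. Chen--Zhao--Runburg--Cobden--Pesin \cite{C23} obtained a linear law from a phenomenological model of independent midgap levels coupled to the edge. We know of no rigorous result on this question.

We prove the linear law for microscopic Hamiltonians. If $T$ is the transmission through a disordered edge of length $L$ in a field $b$, then for long samples
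\begin{equation}\label{eq-main}
 \frac1L\,\E\log\frac1T=|b|^{1+o(1)},\qquad b\to0 .
\end{equation}
This holds however weak the Gaussian disorder is. We establish the following:
\begin{itemize}
\item a sharp bound on the damage that any perturbation can do to any $\Z_2$ interface, see Theorem \ref{thm-1};
\item the law \eqref{eq-main} and the cusp of the mean conductance, see Theorem \ref{thm-2};
\item the absence of the cusp when the disorder leaves the bulk gap open, see Theorem \ref{thm-3}.
\end{itemize}

\subsection{Interface systems}
We adopt the setting of \cite{DSZ26}. Let $\Theta$ be an on-site antiunitary on $\ell^2(\Z^2,\C^d)$ with $\Theta^2=-1$. Let $H_\pm$ be exponentially short-range, $\Theta$-invariant Hamiltonians with a common open spectral gap $\GG$ and $\Z_2$-indices $\mathcal I(H_\pm)$. An \emph{interface Hamiltonian} $H_e$ is exponentially short-range and $\Theta$-invariant, and equals $H_+$ in a set $\Omega$ and $H_-$ in $\Omega^c$, up to terms that decay exponentially away from $\partial\Omega$. We measure transport out of a set $W$ transverse to $\Omega$, and denote by $\mathcal X_{\Omega,W}$ the intersection number of $\partial\Omega$ and $\partial W$.

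\begin{definition}
The \emph{transmission} of a self-adjoint operator $H$ at energy $E$ is
\[
 T(H,E)=\limsup_{\eta\downarrow0}T_\eta(H,E),\qquad
 T_\eta(H,E)=4\eta^2\big\|\1_{W^c}(H-E-i\eta)^{-1}\1_W\big\|^2 .
\]
\end{definition}

We have $T\le1$, because $1+2i\eta(H-E-i\eta)^{-1}$ is unitary. In the half-plane models below, $T$ is the Landauer conductance in units of $e^2/h$; see Lemma \ref{lem-landauer}.

\subsection{Disordered edges}
Consider the half-plane $\Z\times\N$, $\N=\{1,2,\dots\}$. We call $x_2$ the \emph{depth} of $x$, and take $W=\{x_1\le0\}$. Each site carries $n$ \emph{orbitals}. Each orbital is a copy of $\C^2$, on which $\Theta$ acts as $i\sigma_2$ times complex conjugation.

Let $H_0$ be the restriction to $\Z\times\N$ of a $\Z^2$-periodic, $\Theta$-invariant, nearest-neighbor Hamiltonian. Let $H_0(k)$, $k\in\R/2\pi\Z$, be its fibers along the edge. We fix an energy $E$ and assume:
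\begin{itemize}
\item[(A1)] $E$ is not in the bulk spectrum. The eigenvalue branches of $H_0(k)$ meet $E$ exactly twice, counting multiplicity, and with non-zero slope.
\item[(A2)] The hopping matrix $H_0(x+e_2,x)$ is invertible.
\end{itemize}
The standard example is the Bernevig--Hughes--Zhang model \cite{BHZ06}, with symbol
\begin{equation}\label{eq-bhz}
 (M+\cos k_1+\cos k_2)\tau_3+a(\sin k_1\,\tau_1\sigma_3+\sin k_2\,\tau_2),\qquad 0<|M|<2,\quad 0<a<1,
\end{equation}
and $E$ near $0$. Here the Pauli matrices $\tau_j$ act on the orbital index. Both assumptions survive small nearest-neighbor spin-orbit terms.

\begin{definition}
Let $\Lambda$ be the set of orbitals in $[1,L]\times[1,D]$. A \emph{disordered sample} is
\[
 H=H_0+Y,\qquad Y=\bigoplus_{p\in\Lambda}Y_p,\qquad Y_p=\lambda w_p+bV_p ,
\]
where the $w_p$ are independent standard Gaussians and one of the following holds:
\begin{itemize}
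\item[(Z)] \emph{Uniform Zeeman field:} $V_p=\sigma_1$, and $H_0$ commutes with $\sigma_3$.
\item[(M)] \emph{Magnetic impurities:} $V_p=m_p\cdot\sigma$, where the $m_p\in\R^3$ are standard Gaussian vectors, independent of each other and of $w$. No spin conservation is assumed.
\end{itemize}
\end{definition}

Gaussian disorder closes the bulk gap for every $\lambda>0$. For small $\lambda$ the bulk states near $E$ are localized \cite{A94}, so this is the regime of a mobility gap.

\subsection{Main results}
The first result allows any geometry and any symmetric disorder near the interface.

\begin{theorem}\label{thm-1}
Assume that $\mathcal X_{\Omega,W}\cdot(\mathcal I(H_+)-\mathcal I(H_-))$ is odd. Then $T(H_e,E)=1$ for all $E\in\GG$, and for every self-adjoint trace-class operator $V$,
\begin{equation}\label{eq-sum}
 \int_\GG\int_\R\log\frac1{T(H_e+bV,E)}\,\frac{db}{b^2}\,dE\ \le\ 2\pi^2\|V\|_{\rm Tr}.
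\end{equation}
The constant $2\pi^2$ cannot be lowered.
\end{theorem}

Hence $T>e^{-\tau}$ on $\GG\times[-\beta,\beta]$, outside a subset of relative measure $\pi^2\beta\|V\|_{\rm Tr}/(\tau|\GG|)$. For a bounded field along a piece of interface of length $L$, we have $\|V\|_{\rm Tr}\le CL$. Thus, for most energies and field strengths, the localization length is at least of order $1/\beta$. Our main result says that disordered edges are no better than this.

\begin{theorem}\label{thm-2}
Assume {\rm(A1)}, {\rm(A2)}, and {\rm(Z)} or {\rm(M)}. There is $\lambda_0>0$ with the following property. For all $\lambda\in(0,\lambda_0]$ and $\varepsilon>0$ there are $c,b_0>0$ such that, if $0<|b|<b_0$ and $\ell=\lceil\log^2|b|\rceil$, then $T=T(H,E)$ satisfies:
\begin{itemize}
\item[(a)] for $2\ell\le L\le b^{-2}$ and $D\ge\ell$,
\[
 (1-|b|^c)\big(1-e^{-|b|^{1+\varepsilon}L}\big)\ \le\ \E[1-T]\ \le\ |b|^{1-\varepsilon}L;
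\]
\item[(b)] for $L\ge b^{-2}$ and $D\ge\log^2L$,
\[
 |b|^{1+\varepsilon}L\ \le\ \E\log\frac1T\ \le\ |b|^{1-\varepsilon}L .
\]
\end{itemize}
\end{theorem}

In particular, for $L=\lceil|b|^{-\gamma}\rceil$ with $0<\gamma<2$, the conductance tends in probability to $1$ if $\gamma<1$ and to $0$ if $\gamma>1$. For $L=2\ell$, its mean deficit is $|b|^{1+o(1)}$. The next result shows that this deficit is at most $|b|^{2-o(1)}$ when the bulk gap stays open.

\begin{theorem}\label{thm-3}
Assume {\rm(A1)}. There are $\lambda_0,c,C>0$ such that the following holds for all $L,D$. Let $Y_0,V$ be self-adjoint on-site operators supported in $\Lambda$, with $Y_0$ $\Theta$-invariant, $\|Y_0\|\le\lambda_0$ and $\|V\|\le1$. If $|b|L\le c$, then
\[
 1-T(H_0+Y_0+bV,E)\le Cb^2L^2 .
\]
\end{theorem}

We do not remove the $o(1)$ from \eqref{eq-main}, and Theorem \ref{thm-2} does not cover strong disorder or orbital magnetic fields.

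\subsection{Strategy of proofs of main results}
For Theorem \ref{thm-1}, the edge index provides a vector that is transmitted perfectly. Its survival amplitude is a ratio of two determinants in the variable $b$. Integrating in $b$ leaves the imaginary parts of the eigenvalues of $V(H_e-z)^{-1}$. These eigenvalues encode the coupling resonances studied by Azamov--Daniels \cite{AD16}. We observe that the absolute values of their imaginary parts add up to a positive harmonic function of $z$, of mass at most $\|V\|_{\rm Tr}$.

The mechanism behind Theorem \ref{thm-2} is the one proposed in \cite{C23}. At depth of order $\log(1/|b|)$ there are localized Kramers pairs whose width, due to leakage into the edge, is about $|b|$. Such a pair is resonant with probability about $|b|$, and the field then turns it into a mirror. In \cite{C23}, the existence of the levels, their widths and their independence as scatterers are assumptions. Here they have to be extracted from $H$. The proof has three parts:
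\begin{enumerate}
\item The Green function does not decay along the edge. We subtract a rank-one term and control the remainder with Aizenman's weak-disorder form \cite{A94} of the fractional moment method \cite{AM93}.
\item Starting from the edge current, unique continuation finds an orbital with the required width. Tuning this one orbital makes a block of size $\ell$ opaque.
\item A single opaque block stops the current. Moreover, $\log(1/T)$ is almost additive in $L$.
\end{enumerate}

\subsection{Structure of the paper}
\begin{itemize}
\item In \S\ref{sec-2} we prove the sum rule.
\item In \S\ref{sec-3} we set up scattering on the half-plane, show that the sum rule is sharp, and prove Theorem \ref{thm-3}.
\item In \S\ref{sec-4} we prove moment bounds for disordered samples.
\item In \S\ref{sec-5} we construct opaque blocks.
\item In \S\ref{sec-6} we prove Theorem \ref{thm-2}.
\end{itemize}

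\subsection{Notations}
\begin{itemize}
\item $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2i$. We call $A$ \emph{$\Theta$-odd} if $\Theta A\Theta^{-1}=A^*$.
\item Inner products are linear in the second slot, and $|x|=|x_1|+|x_2|$.
\item An orbital $p$ inherits the coordinates $p_1,p_2$ of its site.
\item Constants $C,c>0$ may depend on $H_0,E,\lambda,\varepsilon$, but never on $b,L,D$.
\end{itemize}

\section{General theory of the transmission}\label{sec-2}

For $z=E+i\eta$ with $\eta>0$, write $R=(H_e-z)^{-1}$ and $U=1+2i\eta R$.

\subsection{A perfectly transmitted vector}
We use the following facts from \cite[Theorem 1, Proposition 1 and \S3.2]{DSZ26}. Let $g\in C^\infty(\R,\R)$ equal $1$ below $\GG$ and $0$ above $\GG$. Then $[e^{-2\pi ig(H_e)},\1_W]$ is compact, and
\begin{equation}\label{eq-bec}
 \dim\ker\big(\1_{W^c}+\1_We^{-2\pi ig(H_e)}\1_W\big)=\mathcal X_{\Omega,W}\cdot\big(\mathcal I(H_+)-\mathcal I(H_-)\big)\mod2 .
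\end{equation}
Moreover, the parity of the dimension of the kernel is constant along norm-continuous paths of $\Theta$-odd Fredholm operators, a fact due to Atiyah--Singer \cite{AS69}.

\begin{lemma}\label{lem-perfect}
Under the assumption of Theorem \ref{thm-1}, let $E\in\GG$, $\rho=d(E,\partial\GG)$ and $\eta<\rho/4$. There is a unit vector $e$ with $\1_We=e$ and $\1_WUe=0$. In particular $T_\eta(H_e,E)=1$.
\end{lemma}

\begin{proof}
We have $U=e^{2\pi ig_z(H_e)}$ with $g_z(x)=\pi^{-1}\arg(x-E+i\eta)$. Let $0\le\zeta\le1$ be smooth, equal to $1$ where $|x-E|\le\rho/2$, and supported where $|x-E|<\rho$. Then $g=\zeta g_z+(1-\zeta)\1_{x<E}$ is admissible in \eqref{eq-bec}, and $|g-g_z|\le2\eta/(\pi\rho)$.

For $0\le\theta\le1$, the operators
\[
 A_\theta=\1_{W^c}+\1_We^{2\pi i(g+\theta(g_z-g))(H_e)}\1_W
\]
are $\Theta$-odd, and $\|A_\theta-A_0\|\le4\eta/\rho<1$. Since $A_0$ is unitary modulo compact operators, they are Fredholm. By \eqref{eq-bec}, $\ker A_0=\Theta\ker A_0^*$ has odd dimension. So does $\ker A_1$, and any unit vector in it will do.
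\end{proof}

\subsection{A harmonic function}
For a trace-class operator $A$ with eigenvalues $a_j$, listed with algebraic multiplicity, set $\iota(A)=\sum_j|\Im a_j|$. We use standard facts on trace ideals \cite{S05}: $\sum|a_j|\le\|A\|_{\rm Tr}$ and $\det(1+bA)=\prod(1+ba_j)$.

\begin{lemma}\label{lem-harmonic}
For $V=V^*$ of trace class and $\eta>0$, we have $\int_\R\iota\big(V(H_e-E-i\eta)^{-1}\big)\,dE\le\pi\|V\|_{\rm Tr}$.
\end{lemma}

\begin{proof}
Suppose first that $V$ has finite rank. Consider the restriction of $VR$ to the range of $V$. It is invertible, because $\Im R>0$. It has no real eigenvalue, because $1+bVR=(H_e+bV-z)R$ is invertible for real $b$. Its Riesz projections for the two half-planes are therefore holomorphic in $z$, and so is
\[
 f(z)=\sum_{\Im a_j>0}a_j-\sum_{\Im a_j<0}a_j .
\]
We have $\Im f=\iota(VR)\ge0$ and $|f(z)|\le\|V\|_{\rm Tr}/\Im z$. By the Herglotz representation, $f$ is the Stieltjes transform of a positive measure of mass at most $\|V\|_{\rm Tr}$. This gives the bound.

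In general, approximate $V$ by its spectral truncations. Non-zero eigenvalues are stable under norm limits, so $\iota$ is lower semicontinuous, and Fatou's lemma applies.
\end{proof}

\subsection{Proof of the sum rule}
\textbf{1.} Fix $E,\eta,e$ as in Lemma \ref{lem-perfect}. Let $U_b=1+2i\eta(H_e+bV-z)^{-1}$ and $\alpha(b)=\lr{Ue,U_be}$. Since $e$ is supported in $W$ and $Ue$ in $W^c$,
\[
 |\alpha(b)|^2\le T_\eta(H_e+bV,E)\le1 .
\]
The resolvent identity and the formula for a rank-one perturbation of a determinant give
\[
 \alpha(b)=1-2i\eta b\,\lr{R^*Ue,(1+bVR)^{-1}VRe}=\frac{\det(1+bA)}{\det(1+bVR)},\qquad A=VR-2i\eta\,(VRe)(R^*Ue)^* .
\]

\textbf{2.} For $a\in\C$ we have $\int_0^\infty\log|1-b^2a^2|\,b^{-2}db=\pi|\Im a|$. The integral of the absolute value of this integrand is at most $C|a|$, so we may sum over eigenvalues:
\[
 \int_\R\log\frac1{|\alpha(b)|^2}\,\frac{db}{b^2}=2\pi\big(\iota(VR)-\iota(A)\big)\le2\pi\,\iota(VR).
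\]

\textbf{3.} Let $I\subset\GG$ be compact. For small $\eta$, Step 2 and Lemma \ref{lem-harmonic} give \eqref{eq-sum} with $I,T_\eta$ in place of $\GG,T$. Let $\eta\downarrow0$ using Fatou's lemma, and then exhaust $\GG$. This proves Theorem \ref{thm-1}, except for the optimality of the constant, which is shown in \S\ref{sec-sharp}. \qed

\section{Scattering for half-plane Hamiltonians}\label{sec-3}

\subsection{The clean Green function}
Define the flux through the cut between columns $j$ and $j+1$ by
\[
 J_j(u,v)=\lr{u,i[H_0,\1_{x_1>j}]v}.
\]
Let $u,v$ decay exponentially in depth. If both solve $(H_0+Y-E)u=0$ in column $j$, with $Y$ self-adjoint and on-site, then $J_j(u,v)=J_{j-1}(u,v)$. By (A1) there are two Bloch edge modes $\varphi_+$ and $\varphi_-=\Theta\varphi_+$ at energy $E$. We normalize them so that $J_j(\varphi_\pm,\varphi_\pm)=\pm1$; we also have $J_j(\varphi_+,\varphi_-)=0$. Write $\Phi=(\varphi_+,\varphi_-)$.

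\begin{lemma}\label{lem-clean}
There is $\mu>0$ such that $|\varphi_\pm(x)|\le Ce^{-\mu x_2}$, and the kernel of $(H_0-E-i\eta)^{-1}$ converges as $\eta\downarrow0$ to
\begin{equation}\label{eq-G0}
 G_0(x,y)=i\varphi_+(x)\varphi_+(y)^*\1_{x_1\ge y_1}+i\varphi_-(x)\varphi_-(y)^*\1_{x_1<y_1}+G_c(x,y),
\end{equation}
with $|G_c(x,y)|\le Ce^{-\mu|x-y|}$. Moreover $G_0-G_0^*=i\Phi\Phi^*$.
\end{lemma}

\begin{proof}
The kernel at $z=E+i\eta$ is $\frac1{2\pi}\int e^{ik(x_1-y_1)}(H_0(k)-z)^{-1}(x_2,y_2)\,dk$. For real $k$, the energy $E$ lies outside the essential spectrum of $H_0(k)$. So for small $\eta$ the integrand is meromorphic in a fixed strip around the real axis. By (A1), its only poles there are the points $k_\pm(z)$ where the two branches equal $z$, and $\pm\Im k_\pm(z)=\eta/v+O(\eta^2)$, where $\pm v$ are the slopes.

Move the contour to the upper side of the strip if $x_1\ge y_1$, and to the lower side otherwise. The residues converge to the first two terms of \eqref{eq-G0}. On the new contours the resolvent is uniformly bounded, so the Combes--Thomas argument gives the decay in $|x_2-y_2|$. The same argument gives the decay of $\varphi_\pm$. The last identity is Stone's formula.
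\end{proof}

\subsection{Scattering states}
Let $Y$ be self-adjoint and finitely supported, with $1+G_0Y$ invertible. Define
\[
 G=(1+G_0Y)^{-1}G_0,\qquad\Psi=(\psi_+,\psi_-)=(1+G_0Y)^{-1}\Phi,\qquad
 S=1-i\Phi^*Y\Psi=\begin{pmatrix}t&r'\\r&t'\end{pmatrix}.
\]
By \eqref{eq-G0}, $\psi_+$ is asymptotic to $\varphi_++r\varphi_-$ on the left and to $t\varphi_+$ on the right. Direct computation from $G_0-G_0^*=i\Phi\Phi^*$ gives
\begin{equation}\label{eq-unitary}
 G-G^*=i\Psi\Psi^*,\qquad S^*S=1,\qquad\tilde\Psi:=(1+G_0^*Y)^{-1}\Phi=\Psi S^* .
\end{equation}
For two perturbations $Y,Y^0$, the resolvent identity gives
\begin{equation}\label{eq-compare}
 G-G^0=-G^0(Y-Y^0)G,\quad\Psi-\Psi^0=-G^0(Y-Y^0)\Psi,\quad S-S^0=-iS^0\Psi^{0*}(Y-Y^0)\Psi .
\end{equation}

\begin{lemma}\label{lem-landauer}
We have $T(H_0+Y,E)=|t|^2$. If $Y$ is $\Theta$-invariant, then $S$ is diagonal and $G(p,p)$ is a scalar matrix for every orbital $p$.
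\end{lemma}

\begin{proof}
Write $(H_0+Y-z)^{-1}=R_0-R_0\mathcal T(z)R_0$, with $R_0=(H_0-z)^{-1}$. The matrix $\mathcal T(z)$ is finitely supported and converges to $\mathcal T=Y-YGY$. In the proof of Lemma \ref{lem-clean}, the residue at $k_+(z)$ has the form $i\varphi^\eta(x)\tilde\varphi^\eta(y)^*$. Both factors tend to $\varphi_+$, and both $\|\1_{W^c}\varphi^\eta\|^2$ and $\|\1_W\tilde\varphi^\eta\|^2$ equal $(1+o(1))/2\eta$. Since $t=1-i\varphi_+^*\mathcal T\varphi_+$, we get, in operator norm,
\[
 \1_{W^c}(H_0+Y-z)^{-1}\1_W=i(t+o(1))\,(\1_{W^c}\varphi^\eta)(\1_W\tilde\varphi^\eta)^*+O(\eta^{-1/2}).
\]
This proves the first claim. The second is Kramers' argument: $\lr{\Theta u,Au}=0$ for every $\Theta$-odd $A$, and a $\Theta$-odd $2\times2$ matrix is scalar. Apply this to $\mathcal T$ and to $G(p,p)$.
\end{proof}

\subsection{The one-sided Green function}
Set $G_0^\flat=G_0-i\varphi_+\varphi_+^*$. Then $G_0^{\flat*}=G_0-i\varphi_-\varphi_-^*$, and
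\begin{equation}\label{eq-flat0}
 |G_0^\flat(x,y)|\le Ce^{-\mu|x-y|}+Ce^{-\mu(x_2+y_2)}\1_{x_1<y_1}.
\end{equation}
When $1+G_0^\flat Y$ is invertible, define
\[
 G^\flat=(1+G_0^\flat Y)^{-1}G_0^\flat,\qquad F=(F_+,F_-)=(1+G_0^\flat Y)^{-1}\Phi,\qquad\tilde F=(1+G_0^{\flat*}Y)^{-1}\Phi .
\]
The solutions $F$ are asymptotic to $\Phi$ on the right, and $\tilde F$ on the left. Since $G_0$ differs from $G_0^\flat$, and from $G_0^{\flat*}$, by rank one, we have
\begin{gather}
 \psi_+=tF_+,\qquad\tilde\psi_+=\bar t\,\tilde F_+,\qquad t^{-1}=1+i\varphi_+^*YF_+,\label{eq-jost}\\
 G=G^\flat+it\,F_+\tilde F_+^*=G^{\flat*}+it'\,\tilde F_-F_-^* .\label{eq-split}
\end{gather}

We also need a uniqueness statement. Among functions with $|u(x)|\le Ce^{-cx_2}$, the solutions of $(H_0-E)u=0$ are the combinations of $\varphi_\pm$, as a Fourier transform in $x_1$ shows. Let $u$ in this class solve $(H_0+Y-E)u=f$, with $f$ exponentially decaying. It follows that $u=Gf$ if $u$ is \emph{outgoing}, that is, asymptotic to a multiple of $\varphi_\pm$ as $x_1\to\pm\infty$. Likewise, $u=G^\flat f$ if $u\to0$ as $x_1\to+\infty$.

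\subsection{Optimality of the sum rule}\label{sec-sharp}
Take the model \eqref{eq-bhz}, whose index is $1$, and place a decoupled trivial insulator in the lower half-plane. Let $I$ be an interval on which (A1) holds. Let $\chi$ be a finitely supported unit vector with the same spin as $\varphi_+$, and let $V=\chi(\Theta\chi)^*+(\Theta\chi)\chi^*$. Then $\|V\|_{\rm Tr}=2$.

On the span of $\chi$ and $\Theta\chi$, the operator $G_0$ is a scalar $g$, with $\Im g=|\lr{\varphi_+,\chi}|^2/2$. For $Y=bV$ this gives $t=(1-b^2|g|^2)/(1-b^2g^2)$. Hence
\[
 \int_I\int_\R\log\frac1T\,\frac{db}{b^2}\,dE=4\pi\int_I\Im g\,dE=2\pi^2\|V\|_{\rm Tr}\,\lr{\chi,\1_I(H_0)\chi}.
\]
The last factor can be made arbitrarily close to $1$. This completes the proof of Theorem \ref{thm-1}. \qed

\subsection{Proof of Theorem \ref{thm-3}}
\textbf{1.} Let $Y=Y_0+bV$ and take $c\le\lambda_0$. Let $\psi$ solve $\psi+G_0Y\psi=\alpha\varphi_+$, with $\alpha\in\{0,1\}$. By \eqref{eq-G0}, $\psi(x)=a_+(x_1)\varphi_+(x)+a_-(x_1)\varphi_-(x)-(G_cY\psi)(x)$, where
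\[
 a_+(j)=\alpha-i\sum_{y_1\le j}\varphi_+(y)^*(Y\psi)(y),\qquad a_-(j)=-i\sum_{y_1>j}\varphi_-(y)^*(Y\psi)(y).
\]
Put $A=\sup_j(|a_+|^2+|a_-|^2)^{1/2}$. For small $\lambda_0$ we can absorb the term $G_cY\psi$, and obtain $|\psi(x)|\le CAe^{-\mu x_2/2}$. It follows that
\[
 J_j(\psi,\psi)=|a_+|^2-|a_-|^2+O(\lambda_0A^2),\qquad J_j(\Theta\psi,\psi)=-2a_+a_-+O(\lambda_0A^2),
\]
and the errors vanish as $j\to\pm\infty$.

\textbf{2.} The first flux is constant. Its limits at $\pm\infty$ show that it lies in $[0,\alpha^2]$. The second flux vanishes at $+\infty$. Since $\Theta\psi$ solves the equation with $\Theta Y\Theta^{-1}=Y+O(b)$, it changes by $O(|b|A^2)$ in each of the $L$ columns, and it is constant elsewhere. Now use
\[
 (|a_+|^2+|a_-|^2)^2=(|a_+|^2-|a_-|^2)^2+4|a_+a_-|^2 .
\]
This gives $A^2\le\alpha^2+C(\lambda_0+|b|L)A^2$, so $A^2\le2\alpha^2$ for small $\lambda_0$ and $c$.

The case $\alpha=0$ shows that $1+G_0Y$ is invertible. For $\alpha=1$, the second flux tends to $-2r$ at $-\infty$. Hence $|r|\le C|b|L$, and $1-T=|r|^2$. \qed

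\section{Kernel estimates for disordered samples}\label{sec-4}

From now on we assume (Z) or (M), and $|b|\le\lambda$. Let $\omega_p$ be the Gaussian variables on which $Y_p$ depends.

\subsection{Gaussian polynomials}
Let $P\not\equiv0$ be a scalar or vector-valued polynomial of degree at most $k$ in standard Gaussian variables. The Carbery--Wright inequality \cite[Theorem 8]{CW01} states that
\begin{equation}\label{eq-CW}
 \Pp\big(|P|\le\tau\|P\|_{L^2}\big)\le C_k\tau^{1/k}.
\end{equation}
Combine it with Chebyshev's inequality. If $f=P/Q$ is a ratio of two such polynomials, and $\bar f=\|P\|_{L^2}/\|Q\|_{L^2}$, then
\begin{equation}\label{eq-ratio}
 \Pp\big(|f|\notin[\tau\bar f,\tau^{-1}\bar f]\big)\le C_k\tau^{c_k},\qquad0<\tau<1 .
\end{equation}
Fix $s\in(0,1/8]$ so small that, for $k=2$, \eqref{eq-ratio} implies $\E|f|^{2s}\le C(\E|f|^s)^2$. By Cauchy--Schwarz, for every ratio $f$ of polynomials of degree at most $2$ in $\omega_p$,
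\begin{equation}\label{eq-decouple}
 \E\big[|Y_p|^s|f|^s\big]\le C_*\lambda^s\,\E|f|^s .
\end{equation}
Here and below, $C_*$ is independent of $\lambda$. By Cramer's rule, all entries of $\Psi,G^\flat,F,\tilde F$ are such ratios.

\subsection{Moment bounds}
\begin{proposition}\label{prop-moments}
There is $\lambda_0>0$ such that the following holds for $0<\lambda\le\lambda_0$. Let $Y$ be restricted to any finite set $\Lambda$ of orbitals in columns $1,\dots,L$. Then $1+G_0Y$ and $1+G_0^\flat Y$ are almost surely invertible. For $p,q\in\Lambda$,
\begin{equation}\label{eq-apriori}
 \E_{w_p}|\Psi(p)|^2\le C,\qquad\Pp_{w_p,w_q}\big(|G(p,q)|>\tau\big)\le C/\tau,
\end{equation}
where only the indicated variables are integrated. With $\nu=\mu/100$, we have for all $x,y$:
\begin{align}
 &\E|\Psi(x)|^s\le CLe^{-cx_2},\qquad\E|G(x,y)|^s\le CL^2,\label{eq-depth}\\
 &\E|G^\flat(x,y)|^s\le Ce^{-s\mu(x_1-y_1)/2},\label{eq-flat}\\
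 &\E|F(x)|^s\le Ce^{s\nu(L-x_1)-s\mu x_2/2}\ \ (x_1\le L+2),\qquad
 \E|\tilde F(x)|^s\le Ce^{s\nu x_1-s\mu x_2/2}\ \ (x_1\ge-1).\label{eq-F}
\end{align}
\end{proposition}

\begin{proof}
\textbf{1.} The polynomial $\det(1+G_0Y)$ does not vanish when all $w_p=-i$, since then $\Im(Y^{-1}+G_0)>0$ on $\Lambda$. So it is almost surely non-zero.

At energy $E+i\eta$, the restriction of the resolvent to $\{p,q\}$ is $(\lambda w+M)^{-1}$, where $\Im M\le0$ and $M$ does not depend on $w_p,w_q$. For such a matrix $M$ of bounded size,
\[
 \int\operatorname{Tr}\Im(\theta+M)^{-1}d\theta\le C,\qquad\big|\{\theta\in\R:\|(\theta+M)^{-1}\|>\tau\}\big|\le C/\tau;
\]
see \cite[Lemma 3.1]{AENSS06} for the second bound. Apply the first bound with $q=p$. Apply the second with $\theta$ proportional to $w_p+w_q$, conditionally on $w_p-w_q$. Then let $\eta\downarrow0$ and use \eqref{eq-unitary}. This gives \eqref{eq-apriori}.

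\textbf{2.} Consider the two weights $\varpi(x)=e^{\mu x_1/2}$ and $\varpi(x)=e^{\nu x_1+\mu x_2/2}$. By \eqref{eq-flat0}, each satisfies
\begin{equation}\label{eq-schur}
 \sup_x\sum_q\big(\varpi(x)\,|G_0^\flat(x,q)|\,\varpi(q)^{-1}\big)^s\le C_* .
\end{equation}
In particular, for small $\lambda$, the polynomial $Q=\det(1+G_0^\flat Y)$ is non-zero at $\omega=0$. It has degree at most $2$ in each $\omega_p$. So \eqref{eq-CW} gives $\E_{\omega_p}|Q|^{-2s}\le C\,|Q|_{\omega_p=0}^{-2s}$. Iterating over $p$ shows that $\E|Q|^{-2s}<\infty$. Hence $G^\flat,F,\tilde F$ exist almost surely and have finite moments of order $s$.

\textbf{3.} Let $u$ be $G^\flat(\cdot,y)$ or $F$. It solves $u=u_0-G_0^\flat Yu$, with $u_0=G_0^\flat(\cdot,y)$ or $\Phi$ respectively. By \eqref{eq-decouple} and \eqref{eq-schur},
\[
 \varpi(x)^s\,\E|u(x)|^s\le\varpi(x)^s|u_0(x)|^s+C_*\lambda^s\max_{q\in\Lambda}\varpi(q)^s\,\E|u(q)|^s .
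\]
If $C_*\lambda^s\le1/2$, we can take the maximum over $\Lambda$ and absorb the last term. The first weight gives \eqref{eq-flat}, and the second gives the bound on $F$. The bound on $\tilde F$ is its mirror image.

\textbf{4.} Insert \eqref{eq-G0} into $\Psi=\Phi-G_0Y\Psi$. By \eqref{eq-apriori}, the two rank-one terms contribute at most $CLe^{-s\mu x_2}$ to $\E|\Psi(x)|^s$. The term containing $G_c$ is absorbed as in Step 3, with the weight $e^{\mu x_2/2}$. This gives the first bound in \eqref{eq-depth}. The second follows from $G=G_0-G_0YG_0+G_0YGYG_0$, from \eqref{eq-apriori}, and from $\sum_{q\in\Lambda}|G_0(x,q)|^s\le CL$.
\end{proof}

\subsection{Additivity}
\begin{lemma}\label{lem-glue}
Cut a sample of size $L\times D$ between two adjacent columns. Let $t_1,t_2$ be the transmission amplitudes of the left and right parts, each taken alone. Then $t=t_1t_2X$, where
\[
 \E|X|^{s/3}\le C(1+L^2e^{-cD}),\qquad\E|X|^{-s/3}\le CL .
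\]
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of the columns to the right of the cut, let $\JJ=[H_0,\chi]$, and let $J$ be the flux through the cut. Subscripts $1,2$ refer to the two parts, and we omit the subscript $+$.

\textbf{1.} To the right of the cut, $\tilde\psi_2$ and $\psi$ solve the same equation. Evaluating their flux at $+\infty$ gives $t=J(\tilde\psi_2,\psi)$. The function $\psi-(1-\chi)\psi_1$ is outgoing, and $H-E$ maps it to $\JJ\psi_1$. So it equals $G\JJ\psi_1$. By \eqref{eq-jost},
\[
 X=J\big(\tilde F_2,\,(1-\chi)F_1+G\JJ F_1\big).
\]
Only the two columns next to the cut appear here. On these columns, $F_1$ and $\tilde F_2$ decay in depth uniformly in $L$, by \eqref{eq-F}. Also $\E|G(x,y)|^s$ is at most $C$ if $x_2,y_2\le D$, and at most $CL^2$ otherwise. H\"older's inequality gives the first bound.

\textbf{2.} In the same way, evaluating at $-\infty$ gives $1/t=J(\tilde F_1,F)$. The function $F-\chi F_2$ tends to $0$ at $+\infty$, so it equals $-G^\flat\JJ F_2$. Hence
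\[
 X^{-1}=J\big(\tilde\psi_1,\,\chi\psi_2-G^\flat\JJ\psi_2\big).
\]
The second bound follows from \eqref{eq-depth}, \eqref{eq-flat} and H\"older's inequality.
\end{proof}

\section{Opaque blocks}\label{sec-5}

Let $\delta=|b|^\varepsilon$. We take $\varepsilon$ small, and then $|b|$ small, so that any fixed power of $\ell$ is at most $\delta^{-1}$. We use the following terms.
\begin{itemize}
\item An event is \emph{typical} if its complement has probability at most $C\delta^c$.
\item A random variable is \emph{negligible} if it is at most $e^{-c\ell}$ outside an event of probability $Ce^{-c\ell}$.
\end{itemize}
Note that $e^{-c\ell}=O(|b|^N)$ for every $N$. By Markov's inequality, a negligible variable stays negligible after multiplication by a variable whose $s$-th moment is polynomial in $1/|b|$.

Let $B$ be the set of orbitals in $[1,\ell]^2$. Its \emph{left end} is $\{-1,0\}\times[1,\ell]$, and its \emph{right end} is $\{\ell+1,\ell+2\}\times[1,\ell]$. In this section $Y$ is restricted to $B$.

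\begin{definition}
The block $B$ is \emph{opaque} if $|G(x,y)|+|G(y,x)|\le\delta$ for all $x$ in the right end and all $y$ in the left end.
\end{definition}

\begin{proposition}\label{prop-opaque}
There is $K$, independent of $\varepsilon$, such that $\Pp(B\text{ is opaque})\ge|b|\delta^K$.
\end{proposition}

\subsection{Dependence on one orbital}
Call $p$ \emph{central} if $|p_1-\ell/2|\le\ell/8$ and $p_2\le\ell/8$. Let $N$ be the set of orbitals $q\ne p$ that $H_0$ couples to $p$, and let $h=H_0(N,p)$.

Denote by $G^p,\Psi^p,S^p$ the limits of $G,\Psi,S$ as $w_p\to\infty$. These limits remove the orbital $p$ from the lattice. Define $G^{N\cup\{p\}}$ in the same way. The limits exist almost surely, because the restriction of $G$ to $\{p\}$, or to $N\cup\{p\}$, is almost surely invertible: its determinant is rational in $w$, and its imaginary part is positive definite when all $w_q=-i$. The limits inherit \eqref{eq-unitary}, \eqref{eq-compare} and \eqref{eq-apriori}. Set
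\[
 \Sigma=E-H_0(p,p)+h^*G^ph,\qquad Z=-h^*\Psi^p .
\]
These are $2\times2$ matrices, independent of $\omega_p$, and $\Im\Sigma=ZZ^*/2$. The Schur complement formula and \eqref{eq-compare} give
\begin{equation}\label{eq-one}
 G(p,p)=(Y_p-\Sigma)^{-1},\qquad\Psi(p)=(Y_p-\Sigma)^{-1}Z,\qquad S=S^p\big(1+iZ^*(Y_p-\Sigma)^{-1}Z\big).
\end{equation}
If $Z$ is invertible, the last formula becomes
\begin{equation}\label{eq-cayley}
 S=S^p\,\mathcal C(\KK),\qquad\KK=Z^{-1}(Y_p-\Re\Sigma)Z^{*-1},\qquad\mathcal C(\KK)=\frac{\KK+i/2}{\KK-i/2}.
\end{equation}
The map $\mathcal C$ is $4$-Lipschitz on Hermitian matrices.

A superscript $0$ indicates that $b=0$. By Lemma \ref{lem-landauer}, $\Sigma^0$ is scalar and $S^{p,0}$ is diagonal. We call $\Gamma_p=\Im\Sigma^0$ the \emph{width} of $p$. Then $Z^0=\sqrt{2\Gamma_p}\,U$, with $U$ unitary. Finally,
\begin{equation}\label{eq-neigh}
 G^{p,0}|_N=(\lambda w_N+M)^{-1},
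\end{equation}
where $M$ is the restriction to $N$ of $H_0-E-H_0G^{N\cup\{p\},0}H_0$. It does not depend on $w_N$.

\subsection{An orbital with prescribed width}
Let $K_1=40n+2$.

\begin{lemma}\label{lem-width}
There are a constant $C_0$ and a deterministic central orbital $p$ such that the event
\[
 \EE_0=\big\{\,|b|\delta^{K_1+12}\le\Gamma_p\le|b|\delta^{K_1+1},\ \ |\Sigma^0|\le C_0\big\}
\]
has probability at least $\ell^{-3}/8$.
\end{lemma}

\begin{proof}
\textbf{1.} By Proposition \ref{prop-moments} and a union bound, the following bounds are typical:
\begin{gather}
 |G^{p,0}(q,q')|\le\delta^{-1},\quad|\Psi^{p,0}(q)|\le\delta^{-1}\qquad(p\text{ central},\ q,q'\in B),\label{eq-typ}\\
 |w_q|\le\ell,\quad|G^0(q,q)|\le\delta^{-1}\quad(q\in B),\qquad|\psi^0_+(x)|\le\delta^{-1}e^{-cx_2}\quad(1\le x_1\le\ell).\label{eq-typ2}
\end{gather}
Assume them, and write $\psi=\psi_+^0$. This solution carries flux $1$, and the depths larger than $C\log(1/|b|)$ contribute less than $1/2$. So some orbital in the two middle columns has $|\psi|\ge1/\ell$.

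\textbf{2.} Consider the equation for $\psi$ at the site $x+e_2$. By (A2), it expresses $\psi(x)$ through the values of $\psi$ at $x+e_2$, $x+e_2\pm e_1$ and $x+2e_2$. So one of the orbitals at these sites has amplitude at least $|\psi(x)|/(C\ell)$. We iterate this step, and stop when $|\psi|^2\le|b|\delta^{K_1+6}$ for the first time.

Each step increases the depth and moves by at most one column. By \eqref{eq-typ2}, we stop at depth at most $C\log(1/|b|)$. The last orbital $p$ is therefore central, and $|\psi(p)|^2\ge|b|\delta^{K_1+7}$.

By \eqref{eq-one}, $2\Gamma_p=|\psi(p)|^2\,|\lambda w_p-\Sigma^0|^2$. By \eqref{eq-typ} and \eqref{eq-typ2}, $\delta\le|\lambda w_p-\Sigma^0|\le C\delta^{-1}$. Thus $\Gamma_p/|b|\in[\delta^{K_1+10},\delta^{K_1+3}]$. By the pigeonhole principle, some deterministic central $p$ satisfies this with probability at least $\ell^{-3}$.

\textbf{3.} Condition on all variables except $w_N$. By \eqref{eq-neigh}, $\Gamma_p$ is a ratio of polynomials of bounded degree in $w_N$. By \eqref{eq-ratio}, it lies within a factor $\delta^{-1}$ of a number $\bar\Gamma$ that is independent of $w_N$, except with conditional probability $C\delta^c$. Step 2 then shows that $\bar\Gamma/|b|\in[\delta^{K_1+11},\delta^{K_1+2}]$ with probability at least $\ell^{-3}/2$.

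By \eqref{eq-apriori}, for large $C_0$, we have $|\Sigma^0|\le C_0$ with conditional probability at least $1/2$. So whenever $\bar\Gamma$ is in the above range, $\EE_0$ has conditional probability at least $1/4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-opaque}}
Fix $p$ as in Lemma \ref{lem-width} and write $\Gamma=\Gamma_p$. We construct an event $\EE$ that does not depend on $\omega_p$, and then tune $\omega_p$.

\textbf{1. Turning on the field.} Suppose that $\EE_0$ holds, that \eqref{eq-typ} holds for this $p$, and that $|V_q|\le\ell$ for $q\ne p$. The Neumann series obtained from \eqref{eq-compare} converges, and gives
\begin{equation}\label{eq-pert}
 S^p=S^{p,0}+O(b\delta^{-3}),\qquad Z=Z^0+O(b\delta^{-3}),\qquad\Re\Sigma=\Re\Sigma^0-b\,\Xi+O(b^2\delta^{-4}).
\end{equation}
Here
\[
 \Xi=\Re\sum_{q\in B\setminus\{p\}}(h^*G^{p,0})(q)\,V_q\,(G^{p,0}h)(q),\qquad|\Xi|\le\delta^{-3}/2 .
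\]
Since $\sqrt\Gamma=|b|^{1/2+O(\varepsilon)}$, we have $Z=\sqrt{2\Gamma}\,(U+O(|b|^{1/3}))$.

\textbf{2. The splitting of the level.} In case (Z), $G^{p,0}$ and $h$ conserve spin. So $\sigma_1+\Xi$ is off-diagonal; call its lower entry $\kappa$. We claim that, typically,
\begin{equation}\label{eq-kappa}
 |\kappa|\ge\delta^{K_1}.
\end{equation}
Let $\Delta=\det(\lambda w_N+M)$. As functions of $w_N$, the entries of $G^{p,0}h$ and $h^*G^{p,0}$ are polynomials of degree less than $\deg\Delta$, divided by $\Delta$. So $|\Delta|^4\kappa$ is a polynomial in $w_N$ whose top-degree part is $\prod_{q\in N}(\lambda w_q)^8$. Its $L^2$ norm is therefore bounded below, and by \eqref{eq-CW} its modulus is typically at least $\delta$. By \eqref{eq-apriori}, typically $|\lambda w_N+M|\le\delta^{-1}$. As $N$ has at most $5n$ elements, this gives $|\Delta|^4\le\delta^{-40n}$, and \eqref{eq-kappa} follows.

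In case (M), condition on $w$. Then $\Xi$ is a centered Gaussian vector in a space of dimension $4$. Under \eqref{eq-typ} its total variance is at most $\delta^{-5}$. Hence
\begin{equation}\label{eq-Xi}
 |\Xi|\le1
\end{equation}
with conditional probability at least $c\delta^{10}$.

\textbf{3. The event $\EE$.} Let $F',\tilde F'$ be the solutions $F,\tilde F$ for the block $B\setminus\{p\}$. By \eqref{eq-F}, if $K_2$ is a large constant, then outside an event of probability $\delta^{12}$,
\begin{equation}\label{eq-Fprime}
 |F'|\le\delta^{-K_2}\text{ on the right end},\qquad|\tilde F'|\le\delta^{-K_2}\text{ on the left end}.
\end{equation}
Let $\EE$ be the event on which the hypotheses of Step 1 hold, together with \eqref{eq-Fprime} and with \eqref{eq-kappa} or \eqref{eq-Xi}, according to the case. It does not depend on $\omega_p$, and $\Pp(\EE)\ge\delta^{12}$.

Put $K_3=2K_2+2$. We claim that, on $\EE$,
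\begin{equation}\label{eq-tune}
 \Pp_{\omega_p}\big(|t|\le C\delta^{K_3}\big)\ge c\,|b|\,\delta^{4(K_1+12+K_3)}.
\end{equation}

\textbf{4. Proof of \eqref{eq-tune} in case {\rm(Z)}.} The modes $\varphi_\pm$ have opposite spins, so we may order the spin basis to make $U$ diagonal. Put $a=(\lambda w_p-\Re\Sigma^0)/2\Gamma$ and $k=|b\kappa|/2\Gamma$. Then $1\le k\le\delta^{-K_1-15}$. For $|a|\le2k$, \eqref{eq-pert} gives
\[
 \KK=\begin{pmatrix}a&ke^{-i\theta}\\ke^{i\theta}&a\end{pmatrix}+O(|b|^{1/4})
\]
for some real $\theta$. If we apply $\mathcal C$ to the main term, both diagonal entries equal $\frac12(\mathcal C(a+k)+\mathcal C(a-k))$. This vanishes when $(a+k)(a-k)=-1/4$, that is, at $a_*=\sqrt{k^2-1/4}$.

Since $S^p$ is diagonal up to $O(b\delta^{-3})$, \eqref{eq-cayley} shows that $|t|\le C\delta^{K_3}$ whenever $|a-a_*|\le\delta^{K_3}$. The corresponding $w_p$ fill an interval of length $4\Gamma\delta^{K_3}/\lambda$, contained in $|w_p|\le(C_0+1)/\lambda$. This gives \eqref{eq-tune}.

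\textbf{5. Proof of \eqref{eq-tune} in case {\rm(M)}.} Choose $\theta$ so that both eigenvalues of the unitary $e^{i\theta}(S^p)^{-1}\sigma_1$ have non-positive real part. This unitary then equals $\mathcal C(\KK_*)$ for a Hermitian $\KK_*$ with $\|\KK_*\|\le1/2$. By \eqref{eq-cayley}, $|t|\le4\delta^{K_3}$ whenever $\|\KK-\KK_*\|\le\delta^{K_3}$.

The map $\KK\mapsto Y_p=\Re\Sigma+Z\KK Z^*$ has Jacobian $|\det Z|^4\ge c\Gamma^4$. So the corresponding matrices $Y_p$ fill a set of volume at least $c\Gamma^4\delta^{4K_3}$. By \eqref{eq-pert} and \eqref{eq-Xi}, they have bounded trace and traceless part $O(b)$. At such points the density of $\lambda w_p+bm_p\cdot\sigma$ is at least $c|b|^{-3}$. This gives \eqref{eq-tune}.

\textbf{6. Conclusion.} Let $x$ be in the right end and $y$ in the left end. We have $F(x)-F'(x)=-G^\flat(x,p)Y_pF'(p)$. By \eqref{eq-flat} and \eqref{eq-F}, outside an event of probability $Ce^{-c\ell}$,
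\[
 |G^\flat(x,p)|\le e^{-\mu\ell/16},\qquad|F'(p)|\le e^{\mu\ell/50},\qquad|Y_p|\le C\ell .
\]
So $F(x)-F'(x)$ is negligible. So are $\tilde F(y)-\tilde F'(y)$, by symmetry, and $G^\flat(x,y)$, by \eqref{eq-flat}.

Now use \eqref{eq-split} and $|t'|=|t|$. On $\EE\cap\{|t|\le C\delta^{K_3}\}$, outside an event of probability $Ce^{-c\ell}$,
\[
 |G(x,y)|+|G(y,x)|\le C\delta^{K_3-2K_2}+Ce^{-c\ell}\le\delta .
\]
Together with \eqref{eq-tune} and $\Pp(\EE)\ge\delta^{12}$, this proves the proposition. \qed

\section{Proof of Theorem \ref{thm-2}}\label{sec-6}

It suffices to prove each bound for small $\varepsilon$, with a fixed multiple of $\varepsilon$ in the exponent.

\subsection{The mean conductance}
\textbf{1. Upper bound.} This step holds for all $1\le L\le b^{-2}$. Since $S^0$ is diagonal, \eqref{eq-compare} gives
\[
 1-T=|r|^2\le|r|\le C|b|\sum_{p\in\Lambda}|V_p|\,|\Psi^0(p)|\,|\Psi(p)| .
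\]
By \eqref{eq-depth} and H\"older's inequality, the terms with $p_2>\ell$ have a negligible sum. In the other terms, $|V_p|\le\ell$ outside an event of probability $Ce^{-c\ell}$, and $\E|\Psi^0(p)||\Psi(p)|\le C$ by \eqref{eq-apriori}. Therefore
\begin{equation}\label{eq-upper}
 \E[1-T]\le C|b|\ell^2L+Ce^{-c\ell}\le|b|^{1-\varepsilon}L .
\end{equation}

\textbf{2. The flux through a block.} Place $\lfloor L/(\ell+4)\rfloor$ disjoint horizontal translates of $[-1,\ell+2]\times[1,\ell]$ in $\Lambda$. Each contains a translate of $B$. Consider one of them, which we identify with $B$. Let $G^B$ be the Green function with $Y$ restricted to $B$, and let $\psi=\psi_+$ be the scattering state of the whole sample.

Let $Q=[0,\ell+1]\times[1,\ell]$ and $u=\1_Q\psi$. Then
\[
 (H_0+Y\1_B-E)u=[H_0,\1_Q]\psi-Y\1_{Q\setminus B}\psi=f_l+f_r+f_t=:f .
\]
Here $f_l$ collects the terms from the bonds leaving $Q$ on the left and from column $0$. Likewise $f_r$ collects those on the right, and $f_t$ those from the bonds between rows $\ell$ and $\ell+1$. Thus $f_l$ and $f_r$ are supported on the two ends. By \eqref{eq-depth}, $f_t$ is negligible.

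The flux of $\psi$ is $T$, and its part at depth larger than $\ell$ is negligible. So $T=2\Im\lr{f_l,u}$ up to a negligible error. Since $u$ is finitely supported, $u=G^Bf=G^{B*}f$. Hence
\[
 2i\Im\lr{f_l,u}=\lr{f_l,G^Bf}-\lr{f,G^Bf_l}=\lr{f_l,G^B(f_r+f_t)}-\lr{f_r+f_t,G^Bf_l}.
\]
The terms with $f_t$ are negligible, by \eqref{eq-depth}. We conclude that, outside an event of probability $Ce^{-c\ell}$, every opaque block satisfies
\begin{equation}\label{eq-stop}
 T\le C\delta\ell^3\sum_{p\in\text{ends}}|\psi(p)|^2+e^{-c\ell}.
\end{equation}

\textbf{3. Lower bound.} Let $\mathcal O$ be the event that some block is opaque. The blocks are independent, so Proposition \ref{prop-opaque} gives $\Pp(\mathcal O)\ge1-\exp(-|b|\delta^{K+1}L)$.

Condition on the variables in all the blocks, and apply \eqref{eq-stop} to the first opaque one. Its ends lie in $\Lambda$ and in no block, so \eqref{eq-apriori} still applies to them. This gives $\E[T\1_{\mathcal O}]\le C\delta\ell^4\,\Pp(\mathcal O)+Ce^{-c\ell}$. Since $\Pp(\mathcal O)\ge b^2$, we obtain
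\[
 \E[1-T]\ge\E[(1-T)\1_{\mathcal O}]\ge(1-\delta^{1/2})\,\Pp(\mathcal O).
\]
This proves (a). \qed

\subsection{The localization length}
Fix $L$ and $D$ as in (b), and note that $D\ge\ell$. For $j\le L$, let $\xi_j=\log(1/T)$ for a sample of size $j\times D$. Lemma \ref{lem-glue} gives, for $j=j'+j''$,
\begin{equation}\label{eq-add}
 \xi_j=\xi_{j'}+\xi_{j''}-2\log|X|,\qquad\E\log|X|\le C,\qquad\big\|\log^+(1/|X|)\big\|_{L^q}\le C_q\log(2j),
\end{equation}
where $\xi_{j'}$ and $\xi_{j''}$ are independent. The bound on $\E\log|X|$ uses $D\ge\log^2L$.

\textbf{1. Lower bound.} Let $L_+=\lceil|b|^{-1-2\varepsilon}\rceil$. For $L_+\le j<2L_+$, part (a) gives $\E T\le2|b|^c$. By Jensen's inequality, $\E\xi_j\ge c\log(1/|b|)-1$.

Halve the sample repeatedly, until all pieces have lengths in $[L_+,2L_+)$. There are at least $L/2L_+$ pieces, and fewer cuts than pieces. By \eqref{eq-add},
\[
 \E\xi_L\ge\frac L{2L_+}\big(c\log(1/|b|)-C\big)\ge|b|^{1+2\varepsilon}L .
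\]

\textbf{2. Short samples.} Let $L_-=\lceil|b|^{-1+2\varepsilon}\rceil$ and $q=2/\varepsilon$. Put $A_k=\max_{j\le2^k}\|\xi_j\|_{L^q}$ for $2^k\le4L_-$. By \eqref{eq-jost} and \eqref{eq-F}, $\E|t|^{-s/2}\le C$ for a sample of length $1$. Hence $A_0\le C$.

By \eqref{eq-upper}, $\Pp(\xi_j>1)\le C\delta$ for $j\le4L_-$. For $j',j''\le2^k$, independence then gives
\[
 \|\max(\xi_{j'},\xi_{j''})\|_{L^q}\le2^{1/q}A_k,\qquad
 \|\min(\xi_{j'},\xi_{j''})\|_{L^q}\le1+\|\xi_{j'}\1_{\xi_{j''}>1}\|_{L^q}\le1+C\delta^{1/q}A_k .
\]
With \eqref{eq-add}, this yields $A_{k+1}\le(2^{1/q}+C\delta^{1/q})A_k+C\log(1/|b|)$. There are $O(\log(1/|b|))$ steps, so $A_k\le C2^{k/q}\log^2|b|\le|b|^{-\varepsilon}$. In particular $\E\xi_j\le|b|^{-\varepsilon}$ for $j<2L_-$.

\textbf{3. Upper bound.} Halve the sample until all pieces have lengths in $[L_-,2L_-)$. For each $k\ge0$, there are at most $CL/(2^kL_-)$ cuts in pieces with length between $2^kL_-$ and $2^{k+1}L_-$. By \eqref{eq-add} and Step 2,
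\[
 \E\xi_L\le\frac L{L_-}\Big(|b|^{-\varepsilon}+C\sum_{k\ge0}2^{-k}\log(2^{k+2}L_-)\Big)\le|b|^{1-4\varepsilon}L .
\]
This proves (b), and completes the proof of Theorem \ref{thm-2}. \qed

\begin{thebibliography}{AENSS06}
\bibitem[A94]{A94} M. Aizenman, \emph{Localization at weak disorder: some elementary bounds}, Rev. Math. Phys. 6 (1994), 1163--1182.
\bibitem[AENSS06]{AENSS06} M. Aizenman, A. Elgart, S. Naboko, J. Schenker and G. Stolz, \emph{Moment analysis for localization in random Schr\"odinger operators}, Invent. Math. 163 (2006), 343--413.
\bibitem[AM93]{AM93} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. 157 (1993), 245--278.
\bibitem[AS69]{AS69} M. Atiyah and I. Singer, \emph{Index theory for skew-adjoint Fredholm operators}, Publ. Math. IH\'ES 37 (1969), 5--26.
\bibitem[AD16]{AD16} N. Azamov and T. Daniels, \emph{A remark on the imaginary part of resonance points}, arXiv:1603.03498.
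\bibitem[BY26]{BY26} S. Becker and M. Yang, \emph{Don't mind the gap: absolutely continuous edge spectrum in a mobility gap}, arXiv:2609.25000.
\bibitem[BHZ06]{BHZ06} B. A. Bernevig, T. Hughes and S.-C. Zhang, \emph{Quantum spin Hall effect and topological phase transition in HgTe quantum wells}, Science 314 (2006), 1757--1761.
\bibitem[BC22]{BC22} A. Bols and C. Cedzich, \emph{Absolutely continuous edge spectrum of topological insulators with an odd time-reversal symmetry}, arXiv:2203.05474.
\bibitem[BSS23]{BSS23} A. Bols, J. Schenker and J. Shapiro, \emph{Fredholm homotopies for strongly-disordered 2D insulators}, Comm. Math. Phys. 397 (2023).
\bibitem[CW01]{CW01} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.
\bibitem[C+23]{C23} Y. Chen, W. Zhao, E. Runburg, D. Cobden and D. A. Pesin, \emph{Magnetotransport on quantum spin Hall edge coupled to bulk midgap states}, arXiv:2302.12282.
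\bibitem[DLB12]{DLB12} P. Delplace, J. Li and M. B\"uttiker, \emph{Magnetic field induced localization in 2D topological insulators}, arXiv:1207.2400.
\bibitem[D26]{D26} A. Drouot, \emph{Reflectionless edge states in Dirac models of topological insulators}, arXiv:2609.16949.
\bibitem[DSZ26]{DSZ26} A. Drouot, J. Shapiro and X. Zhu, \emph{Geometric bulk-edge correspondence for $\Z_2$-topological insulators}, arXiv:2606.27318.
\bibitem[DZ24]{DZ24} A. Drouot and X. Zhu, \emph{The bulk-edge correspondence for curved interfaces}, preprint (2024); Adv. Math.
\bibitem[KM05]{KM05} C. Kane and E. Mele, \emph{Quantum spin Hall effect in graphene}, Phys. Rev. Lett. 95 (2005), 226801.
\bibitem[K+07]{K07} M. K\"onig et al., \emph{Quantum spin Hall insulator state in HgTe quantum wells}, Science 318 (2007), 766--770.
\bibitem[MQZ10]{MQZ10} J. Maciejko, X.-L. Qi and S.-C. Zhang, \emph{Magnetoconductance of the quantum spin Hall state}, Phys. Rev. B 82 (2010), 155310.
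\bibitem[S05]{S05} B. Simon, \emph{Trace ideals and their applications}, second edition, Amer. Math. Soc., 2005.
\end{thebibliography}

\end{document}
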